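\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{op}[thm]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ub}{u^\flat}
\newcommand{\up}{u^{\mathfrak p}}
\newcommand{\Tm}{T^{\max}_\eps}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title{Sharp asymptotics for slender rigid filaments\\ moving in a Stokes flow}
\author{Claude}
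\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ofer, Prange and Sueur proved that curved rigid filaments of thickness $\eps$ in a Stokes flow follow decoupled first-order ODEs as $\eps\to0$, with an error $O(|\log\eps|^{-1/2})$ away from collisions. We prove that the error is $O(|\log\eps|^{-1})$ and that this rate is optimal. The result includes straight rods with arbitrary cross-sections. Convergence holds up to the first collision, with the same rate if the collision occurs at positive speed. Examples show that no rate holds for general collisions, and that convergence fails afterwards. For curved filaments and round rods we also expand the dynamics to all orders in $|\log\eps|^{-1}$. Truncating at an order proportional to $|\log\eps|$ gives a one-dimensional model with error $O(\eps^c)$.
\end{abstract}

\tableofcontents

\section{Introduction}

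Thin bodies carried by a viscous flow are usually modelled by their centerlines. H\"ofer, Prange and Sueur \cite{HPS} justified this reduction for $N$ rigid filaments of thickness $\eps$ and fixed density, coupled by Newton's laws to a steady Stokes perturbation of a background flow $\ub$. Throughout the paper we write
\[
\lambda:=|\log\eps|.
\]
Their main theorem says that the parametrized centerlines $\gamma_\eps$ stay within $O(\lambda^{-1/2})$ of the solution of
\[
\partial_t\hat\gamma=\PP_{\hat\gamma}\,\ub(t,\hat\gamma),
\]
where $\PP_{\hat\gamma}$ is an explicit projection onto rigid velocities. It assumes that no centerline is straight, and it holds on compact time intervals before the first collision time $\hat T$ of the limit curves. Straight rods, higher-order expansions and the approach to a collision are listed there as open problems.

We put this theorem in sharp form. Theorem \ref{main} gives the rate $\lambda^{-1}$, for the centerlines and for the renormalized fluid velocity. It allows straight filaments, and it follows the centerlines up to $\hat T$. Theorem \ref{orders} gives approximations of every order $n$, with error $(Cn/\lambda)^n$. They show how the cross-sections and the hydrodynamic interactions enter the dynamics. Theorem \ref{optimal} shows that neither the rate nor the time range in Theorem \ref{main} can be improved.

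The proofs rest on an estimate for the steady Stokes system, Theorem \ref{static}. It justifies slender body theory to all logarithmic orders for general cross-sections, including filaments with free ends. We refer to Section \ref{strategy} for the method, to Section \ref{literature} for earlier work, and to Section \ref{open} for what is left open.

\section{Setting of the problem}

\subsection{Geometry of the filaments}

For $1\le i\le N$ let $I_i$ be a circle or a compact interval. We are given:
\begin{itemize}
\item a smooth embedding $\bar\gamma_i:I_i\to\R^3$, parametrized by arc length, with $\int\bar\gamma_i=0$;
\item a smooth frame $\bar R_i:I_i\to SO(3)$ with $\bar R_ie_3=\bar\gamma_i'$;
\item a smooth map $\Psi_i:I_i\times\D_1\to\R^2$ such that $\Psi_i(s,\cdot)$ is an embedding and $\Psi_i(s,0)=0$.
\end{itemize}
Here $\D_r$ is the closed disc of radius $r$, and $\R^2$ is identified with $\R^2\times\{0\}$. The cross-sections are $\Omega_i(s):=\Psi_i(s,\D_1)$. For a position $q=(h_i,Q_i)_i\in(\R^3\times SO(3))^N$ we set
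\begin{gather*}
\gamma_i:=h_i+Q_i\bar\gamma_i,\qquad R_i:=Q_i\bar R_i,\qquad X_i(s,y):=\gamma_i(s)+\eps R_i(s)y,\\
\cC_i:=\gamma_i(I_i),\qquad \cS_i:=\{X_i(s,y):s\in I_i,\ y\in\Omega_i(s)\}.
\end{gather*}
Let $I$ be the disjoint union of the $I_i$. We drop the index $i$ to denote the corresponding functions on $I$, and we put
\[
\tau:=\gamma',\quad \cC:=\bigcup\cC_i,\quad \cS:=\bigcup\cS_i,\quad \cF:=\R^3\setminus\cS,\quad d_{\min}:=\min_{i\ne j}\dist(\cC_i,\cC_j),
\]
with $d_{\min}=+\infty$ if $N=1$.

A filament with straight centerline is a \emph{rod}, and we then take $\bar\gamma_i(s)=se_3$. A rod is \emph{round} if its cross-sections are discs centered at $0$.

We compare two positions $q,q^*$ through $\|\gamma-\gamma^*\|_\infty$. For a filament which is not a rod, $\|\gamma_i-\gamma_i^*\|_\infty$ is comparable to $|h_i-h_i^*|+|Q_i-Q_i^*|$. For a rod it is comparable to $|h_i-h_i^*|+|Q_ie_3-Q_i^*e_3|$. The center of mass, which is the variable used in \cite{HPS}, is within $C\eps$ of $h_i$.

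A field on $\cS$ is \emph{rigid} if it has the form $\mathrm v_i+\omega_i\wedge(x-h_i)$ on each $\cS_i$. A function on $I$ is rigid if it equals $w\circ\gamma$ for a rigid field $w$.

\subsection{The fluid}

The background flow satisfies
\[
\ub\in W^{2,\infty}((0,\infty)\times\R^3),\qquad p^\flat\in W^{1,\infty}((0,\infty)\times\R^3),\qquad \dv\ub=0.
\]
Suppose that the $\cS_i$ are disjoint. A \emph{datum} is a field $v$ on $\cS$ which agrees on each $\cS_i$ with a divergence-free Lipschitz field. We write $\|v\|:=\max_i\|v\|_{W^{1,\infty}(\cS_i)}$. Let $u[v]$ minimize the Dirichlet integral among divergence-free fields of $\dot H^1(\R^3)$ equal to $v$ on $\cS$. It solves the Stokes system in $\cF$. With $D$ the symmetric gradient, set
\[
\cE(v,w):=2\int_\cF Du[v]:Du[w].
\]
If $w$ is rigid, then $Du[w]=0$ in $\cS$, and therefore
\begin{equation}\label{Erigid}
\cE(v,w)=2\int_{\R^3}Du[v]:Du[w]=\int_{\R^3}\nabla u[v]:\nabla u[w].
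\end{equation}

\subsection{The Newton--Stokes system}

The filaments have fixed densities $\varrho_i>0$. Their velocity is the rigid field $v$ given by $h_i'=\mathrm v_i$ and $Q_i'=\omega_i\wedge Q_i$. The fluid velocity is $u=\ub+\up$, with $\up:=u[v-\ub]$. Let $p$ be the total pressure and $\nu$ the normal pointing out of $\cF$. Newton's laws state that, for all rigid $w$,
\begin{equation}\label{newton}
\begin{aligned}
\sum_i\varrho_i\int_{\cS_i}(\partial_tv+v\cdot\nabla v)\cdot w
&=-\int_{\partial\cS}(2Du-p\Id)\nu\cdot w\\
&=-\cE(v-\ub,w)+\int_\cS(\Delta\ub-\nabla p^\flat)\cdot w .
\end{aligned}
\end{equation}
The initial position is independent of $\eps$ and has $d_{\min}>0$. The initial values of $\mathrm v_i$ and $\omega_i$ are bounded independently of $\eps$.

By \cite[Proposition 2.2]{HPS}, whose proof does not use the curvature of the centerlines, there is a unique maximal solution $q_\eps$ on an interval $[0,\Tm)$. If $\Tm<\infty$, the minimal distance between the filaments tends to $0$ as $t\to\Tm$. We denote the centerlines of this solution by $\gamma_\eps(t)$.

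\section{Main results}

\subsection{Limit dynamics}

The Stokes kernel, and the flow created by a force density $f$ on the centerlines, are
\[
S(x):=\frac1{8\pi|x|}\Big(\Id+\frac{x\otimes x}{|x|^2}\Big),\qquad U_\gamma[f](x):=\int_IS(x-\gamma(s))f(s)\,ds .
\]
Set $A:=\frac1{4\pi}(\Id+\tau\otimes\tau)$. Let $\PP_\gamma$ be the orthogonal projection onto rigid functions for the inner product $\int_IA^{-1}f\cdot g$. The limit centerlines and the limit force density are defined by
\begin{equation}\label{limit}
\partial_t\hat\gamma=\PP_{\hat\gamma}\,\ub(t,\hat\gamma),\qquad \hat\gamma(0)=\gamma_\eps(0),\qquad \hat f:=A^{-1}\big(\partial_t\hat\gamma-\ub(t,\hat\gamma)\big).
\end{equation}
Since $A^{-1}=4\pi(\Id-\frac12\tau\otimes\tau)$, this is the limit system of \cite{HPS}. In this form it also makes sense for rods. It is decoupled and has a unique global solution, by Lemma \ref{lip}. Let $\hat d(t)$ be the value of $d_{\min}$ for $\hat\gamma(t)$, and let $\hat T\in(0,\infty]$ be the first zero of $\hat d$.

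\subsection{Higher-order dynamics}

We call \emph{planar Stokes system} the Stokes system for fields independent of $x_3$. With $A_0:=\frac1{4\pi}(\Id+e_3\otimes e_3)$, a fundamental solution is
\[
G(y):=-A_0\log|y|+\frac1{4\pi}\Big(\frac{y\otimes y}{|y|^2}-e_3\otimes e_3\Big),\qquad y\in\R^2 .
\]
For a cross-section $\Omega$ there is, by Lemma \ref{section}, a unique matrix $B=B(\Omega)$ and a unique matrix field $W$, whose columns solve the planar Stokes system outside $\Omega$, such that
\begin{equation}\label{cell}
W=0\ \text{ on }\partial\Omega,\qquad W(y)=G(y)-B+O(|y|^{-1})\ \text{ at infinity}.
\end{equation}
By uniqueness,
\begin{equation}\label{scaling}
B(a\Omega)=B(\Omega)-A_0\log a\qquad(a>0),
\end{equation}
and $B(\D_r)$ commutes with the rotations about $e_3$. For $f:I\to\R^3$ define
\[
\cL f(s):=\lim_{a\to0}\Big(\int_{|s'-s|>a}S(\gamma(s)-\gamma(s'))f(s')\,ds'+\log(2a)\,A(s)f(s)\Big)+R(s)B(\Omega(s))R(s)^Tf(s).
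\]
The integral includes the other components of $I$. Formally, a velocity $v$ of the filaments requires the force density $\lambda^{-1}f$, where $(A+\lambda^{-1}\cL)f=v$. We do not solve this equation, and use instead the truncated series
\begin{equation}\label{fn}
f_n[v]:=\sum_{k=0}^{n-1}\lambda^{-k}\cT^kA^{-1}v,\qquad \cT:=-A^{-1}\cL .
\end{equation}
For a datum $v$ we write $f_n[v]$ for $f_n[v\circ\gamma]$. Let $V_n$ be the rigid function such that
\begin{equation}\label{Vn}
\int_If_n[V_n-\ub(t,\gamma)]\cdot w=0\quad\text{for all rigid functions }w .
\end{equation}
When $n=1$, or when all rods are round, $V_n=V_n(t,\gamma)$ depends on the position only through $\gamma$. The \emph{model of order $n$} is
\[
\partial_t\gamma^{[n]}=V_n(t,\gamma^{[n]}),\qquad\gamma^{[n]}(0)=\gamma_\eps(0),\qquad f^{[n]}:=f_n[V_n-\ub(t,\gamma^{[n]})].
\]
For $n=1$ it reduces to \eqref{limit}.

\subsection{Convergence results}

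In the next two statements $K\subset\R^3$ is compact and $1\le p<2$.

\begin{thm}\label{main}
Let the filaments be closed or not, and straight or not.
\begin{enumerate}
\item[(i)] For every $T<\hat T$ there are $C,c,\eps_0>0$ such that, for $\eps<\eps_0$, we have $\Tm>T$ and, for $t\in[0,T]$,
\begin{gather}
\|\gamma_\eps(t)-\hat\gamma(t)\|_\infty\le C\Big(\eps^2\lambda+\frac t\lambda\Big)e^{Ct},\label{pos}\\
\|\partial_t\gamma_\eps(t)-\partial_t\hat\gamma(t)\|_\infty+\|\lambda\up(t)-U_{\hat\gamma}[\hat f](t)\|_{L^p(K)}\le Ce^{-ct/(\eps^2\lambda)}+\frac{Ce^{Ct}}\lambda .\label{vel}
\end{gather}
The angular velocity of a rod about its own axis is at most $C/(\eps\lambda)$. The constants $C,c$ depend on $T$ only through $\min_{[0,T]}\hat d$.
\item[(ii)] If $\hat T<\infty$, there is $\delta_\eps\to0$ such that
\begin{equation}\label{upto}
\Tm\ge\hat T-\delta_\eps,\qquad\|\gamma_\eps(t)-\hat\gamma(t)\|_\infty\le\delta_\eps\quad\text{for }t\in[0,\hat T]\cap[0,\Tm).
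\end{equation}
If $\hat d(t)\ge c_0(\hat T-t)$ on $[0,\hat T]$ for some $c_0>0$, one can take $\delta_\eps=C/\lambda$.
\end{enumerate}
\end{thm}

In the absence of rods, part (i) is \cite[Theorem 3.4]{HPS} with $\lambda^{-1}$ in place of $\lambda^{-1/2}$.

\begin{thm}\label{orders}
Assume that all rods, if any, are round. For every $T<\hat T$ there are $C,c,\eps_0>0$ such that, for $\eps<\eps_0$ and all integers $1\le n\le c\lambda$, the model of order $n$ has a unique solution on $[0,T]$, and on this interval
\begin{gather}
\|\gamma_\eps-\gamma^{[n]}\|_\infty\le(Cn/\lambda)^n,\label{posn}\\
\|\partial_t\gamma_\eps-\partial_t\gamma^{[n]}\|_\infty+\|\lambda\up-U_{\gamma^{[n]}}[f^{[n]}]\|_{L^p(K)}\le Ce^{-ct/(\eps^2\lambda)}+(Cn/\lambda)^n .\label{veln}
\end{gather}
In particular, for a small $c'>0$ and $n=\lfloor c'\lambda\rfloor$, the error $(Cn/\lambda)^n$ is $O(\eps^{c'})$.

If $\ub$ is smooth, there are functions $\gamma^{(k)}$ independent of $\eps$ such that, for each $n$,
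\begin{equation}\label{series}
\gamma_\eps=\hat\gamma+\sum_{k=1}^{n-1}\lambda^{-k}\gamma^{(k)}+O(\lambda^{-n})\quad\text{uniformly on }[0,T]\times I .
\end{equation}
The first of them solves
\begin{equation}\label{corrector}
\partial_t\gamma^{(1)}=D_\gamma V_1(t,\hat\gamma)\gamma^{(1)}+\PP_{\hat\gamma}\cL\hat f,\qquad\gamma^{(1)}(0)=0 .
\end{equation}
\end{thm}

Thus the cross-sections act, at every logarithmic order, only through the matrix $B$. Both $B$ and the interactions between filaments appear in \eqref{corrector}.

\begin{thm}\label{optimal}
Theorem \ref{main} is optimal in the following senses.
\begin{enumerate}
\item[(a)] Fix any centerlines, any initial position and any smooth $\ub$ such that $\ub(0,\gamma(0))$ is not rigid. There is a one-parameter family of circular cross-sections such that, for all its members but at most one,
\begin{equation}\label{lower}
\lim_{\eps\to0}\ \lambda\sup_{[0,T]}\|\gamma_\eps-\hat\gamma\|_\infty>0\qquad\text{for all }T\in(0,\hat T).
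\end{equation}
This also holds for two tori with constant circular section in a suitable flow.
\item[(b)] There is a rod, initially at rest in a smooth steady flow, whose axial angular velocity reaches the order $1/(\eps\lambda)$. For this rod no subsequence of $Q_\eps$ converges uniformly on an interval $[0,T]$, $T>0$.
\item[(c)] For every function $\delta_\eps\to0$ there is an example with $\hat T<\infty$ in which \eqref{upto} fails for all small $\eps$.
\item[(d)] There is an example with $\hat T<\infty$ such that, for all $t\in(\hat T,3\hat T)$ and all small $\eps$, either $\Tm\le t$ or $\|\gamma_\eps(t)-\hat\gamma(t)\|_\infty\ge\hat d(t)/2>0$.
\end{enumerate}
\end{thm}

\subsection{Strategy and organization of the proof}\label{strategy}

Section \ref{sec-static} treats the fluid at a fixed position of the filaments. We spread a line density $g$ over the cross-sections, with weights obtained from \eqref{cell}. The resulting flow has boundary values $(\lambda A+\cL)g$, up to a power of $\eps$. The operator $\cL$ is unbounded, but it maps $H^\alpha$ to $H^\beta$ with norm $O(1/(\alpha-\beta))$. Below the exponent $1/2$ this remains true in the presence of endpoints. The $k$-th term of \eqref{fn} is therefore $O((Ck/\lambda)^k)$, and truncation near the smallest term leaves an algebraically small residual.

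Section \ref{sec-dyn} treats the dynamics. A capacity bound which is uniform in the position shows that the velocities remain bounded, even near contact. We then use a modulated energy, as in \cite{HPS}. We modulate by the explicit velocity $V_n$, so that no shape derivative of the Stokes problem is needed. The axial spin of the rods is estimated separately. Section \ref{sec-fluid} deals with the fluid velocity, and Section \ref{sec-opt} proves Theorem \ref{optimal}.

\subsection{Comparison with the literature}\label{literature}

The operator $\cL$ is classical at the formal level. Expansions in $\lambda^{-1}$ go back to Cox \cite{Cox} and Batchelor \cite{Bat}, the role of the planar problem \eqref{cell} to \cite{Bat}, and the nonlocal operator for curved bodies to Keller and Rubinow \cite{KR}. The associated integral equation is ill-behaved at high frequencies \cite{Gotz}. Peng and Schnitzer \cite{PS} show formally that the terms of the series contain growing powers of a logarithm at a blunt end. This explains our use of spaces of low regularity.

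For scalar equations, expansions outside thin tubes without ends are due to Fedoryuk \cite{Fed} and to Maz'ya, Nazarov and Plamenevskii \cite{MNP}. For the Stokes system and circular cross-sections, Mori, Ohm and Spirn \cite{MOS1,MOS2} proved algebraic error bounds when the force density is prescribed. Mori and Ohm \cite{MO} treated one closed rigid fiber of constant radius. These results concern static problems.

The closest work is \cite{HPS}, where the resistance matrix is approximated with a remainder $O(\lambda^{-3/2})$. A remainder of the same order appears for the capacity of a slender body in the recent homogenization work of Hadr\'e and H\"ofer \cite{HH}. Ohm \cite{Ohm} proves convergence of a nonlocal model of an elastic filament to resistive force theory at rate $\lambda^{-1/2}$, which is a different problem.

Besides the modulated energy, we take from \cite{HPS} the logarithmic cut-off and the combination of minimal dissipation with a divergence-free extension. Iteration in a scale of spaces is Ovsyannikov's method \cite{Ovs}. The kernels of Section \ref{sec-unif} are the conical form of Bogovski\u\i's formula, see \cite[Section III.3]{Gal}.

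\subsection{Open problems}\label{open}

\begin{op}
For rods which are not round we obtain the optimal leading order only. The next order depends on the spin angle, which is a fast variable by Theorem \ref{optimal}(b).
\end{op}

\begin{op}
The exponent $c'$ in Theorem \ref{orders} is small, and we do not determine its best value. Nor do we identify the limit dynamics after $\hat T$.
\end{op}

\subsection{Conventions}

The constants $C,c>0$ never depend on $\eps$ or $n$, and $\eps$ is always small. If $r=\dist(x,\cC_i)=|x-\gamma_i(s_0)|$, then $|\gamma_i(s)-\gamma_i(s_0)|\le2|x-\gamma_i(s)|$. Since $\gamma_i$ is an embedding, this gives
\begin{equation}\label{chord}
|x-\gamma_i(s)|\ge c\,(r+|s-s_0|).
\end{equation}
A ball of radius $r$ meets $\cS$ in a set of volume at most $C\min(r^3,\eps^2r,\eps^2)$. Hence
\begin{equation}\label{potential}
\sup_x\int_\cS|x-x'|^{-1}dx'\le C\eps^2\lambda .
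\end{equation}

\section{The steady Stokes system outside thin filaments}\label{sec-static}

In this section the position is fixed, and constants depend only on the reference filaments unless indicated. For a rigid field $w$, we denote by $\langle w\rangle:I\to\R^3$ the weighted average over cross-sections defined in \eqref{average} below. It satisfies
\begin{equation}\label{avbound}
|\langle w\rangle|\le C\|w\|_{L^\infty(\cS)},\qquad|\langle w\rangle-w\circ\gamma|\le C\eps\|w\| .
\end{equation}

\begin{thm}\label{static}
There are $c,C,\eps_0>0$ with the following property. Let $\eps<\eps_0$, $\lambda^{-1}\le d\le1$ and $d_{\min}\ge d$, and put
\[
\eta:=\frac1{\lambda\sqrt d}.
\]
Let $v$ be a datum with $\|v\|\le1$, let $w$ be rigid with $|w|\le1$ on $\cS$, and let $1\le n\le c/\eta$. Then $\|f_n[v]\|_{L^2(I)}\le C$ and, for every compact $K$,
\begin{gather}
\Big|\lambda\cE(v,w)-\int_If_n[v]\cdot\langle w\rangle\Big|\le(Cn\eta)^n,\label{force}\\
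\|\lambda u[v]-U_\gamma[f_n[v]]\|_{L^2(K)}\le C_K(Cn\eta)^n,\label{flow}\\
\|\nabla u[w]\|_{L^2(\R^3)}\le C,\qquad\|u[w]\|_{L^2(K)}\le C_K\lambda^{-1}.\label{spinflow}
\end{gather}
\end{thm}

Note that $\eta^{-1}\le\lambda\le\eta^{-2}$, so $n=1$ is always allowed. Since $e^{-1/x}\le(nx)^n$ for $x>0$, for each fixed $a>0$ we have
\begin{equation}\label{negl}
\lambda\eps^a+\lambda e^{-a/\eta}\le(C_an\eta)^n\qquad\text{for all }n\ge1 .
\end{equation}

The second result of this section requires no lower bound on the distance between the filaments.

\begin{prop}\label{uniform}
For every position with disjoint filaments, every divergence-free $v\in W^{1,\infty}(\R^3)$ and every rigid $w$,
\[
\cE(v,v)\le\frac C\lambda\|v\|^2_{W^{1,\infty}(\R^3)},\qquad\cE(w,w)\ge\frac c{\eps^2\lambda}\int_\cS|w|^2,\qquad\cE(w,w)\ge\int_\cS|\nabla w|^2 .
\]
\end{prop}

\subsection{The cross-sectional problem}

\begin{lem}\label{section}
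Problem \eqref{cell} has a unique solution for each $\Omega=\Omega(s)$, and $B$ is smooth in $s$. Moreover $W$ has a smooth extension to $I\times\R^2$, and there is a smooth matrix field $\sigma$ on $I\times\R^2$, such that for each $s$
\begin{equation}\label{sigma}
\supp\sigma(s,\cdot)\subset\Omega(s),\qquad\int\sigma\,dy=\Id,\qquad G*\sigma=W+B,\qquad\int_{\Omega(s)}e_3^TW\,dy=0 .
\end{equation}
For a round rod, $\sigma$ can be taken even in $y$.
\end{lem}

\begin{proof}
The difference of two solutions is a constant plus $O(|y|^{-1})$. By interior estimates its gradient and its normalized pressure are $O(|y|^{-2})$. It vanishes on $\partial\Omega$, so it is zero by the energy identity.

For existence, note that the columns of $G$ have no flux through $\partial\Omega$. Let $V$ minimize, column by column, the Dirichlet integral in $\R^2\setminus\Omega$ among divergence-free fields equal to $G$ on $\partial\Omega$. Put $W:=G-V$, and let $\Pi$ be the associated pressure.

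Locally in $s$, the sets $\Omega(s)$ are images of a fixed set under a smooth family of diffeomorphisms equal to the identity far away. After a Piola transform, the minimization takes place on a fixed Hilbert space, for a coercive quadratic functional which is smooth in $s$. So the minimizer is smooth in $s$. Elliptic regularity, applied to its $s$-derivatives, shows that $W$ and $\Pi$ are jointly smooth up to the boundary.

As $W=0$ on $\partial\Omega$, the first two components of each column of $W$ derive from a single-valued stream function. Extend smoothly into $\Omega(s)$ the stream functions, the third row of $W$, and $\Pi$. The extended $W$ is divergence-free. Adding to its third row a bump supported near $y=0$, we obtain the last condition in \eqref{sigma}. Set $\sigma:=-\Delta W+\nabla\Pi$, which is supported in $\Omega(s)$.

The columns of $G*\sigma-W$ solve the homogeneous planar system in $\R^2$, and their gradients are in $L^2+L^3$. Being biharmonic, they are constant. This defines $B$. Near infinity we have $\nabla G\,(\int\sigma-\Id)=-\nabla V+O(|y|^{-2})\in L^2$, which forces $\int\sigma=\Id$. Now \eqref{cell} follows from $W=G*\sigma-B$. For a round rod we may replace $\sigma$ and $W$ by their even parts, since $G$ is even.
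\end{proof}

We write $\tilde\sigma:=R\sigma R^T$ and $\tilde W:=RWR^T$, and define
\begin{equation}\label{average}
\langle w\rangle(s):=\int_{\R^2}\tilde\sigma(s,y)^Tw(X(s,y))\,dy .
\end{equation}
The bounds \eqref{avbound} follow from \eqref{sigma}.

\subsection{The operator on the centerlines}

We extend each open centerline, with its frame, to a smooth closed embedded curve. Thus $I_i$ is contained in a circle $\T_i$ of length $\ell_i$, and $\T_i=I_i$ for a closed filament. Functions on $I$ are extended by zero, and $\|f\|_\alpha$ denotes the $H^\alpha$ norm on the union of the $\T_i$.

Multiplication by the indicator function of an arc is bounded on $H^\alpha$ for $0\le\alpha<1/2$ \cite[Chapter 1, Section 11]{LM}. By translation invariance and interpolation, the bound is uniform in the arc and in $\alpha\in[0,3/8]$. In particular $\|f\|_{3/8}\le C\|f\|_{W^{1,\infty}(I)}$.

Let $\cL^0$ be the limit in the definition of $\cL$, for the single curve $\T_i$. For $|t|\le\ell_i/2$ write $\gamma(s)-\gamma(s+t)=-t\,b(s,t)$. The function $b$ is smooth, does not vanish, and satisfies $b(s,0)=\tau(s)$. Since $S(\tau)=A/2$, we find
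\begin{equation}\label{L0}
\cL^0f(s)=A(s)\Big(\int_{-\ell_i/2}^{\ell_i/2}\frac{f(s+t)-f(s)}{2|t|}\,dt+f(s)\log\ell_i\Big)+\int_{-\ell_i/2}^{\ell_i/2}k(s,t)f(s+t)\,dt,
\end{equation}
where $k(s,t):=\big(S(b(s,t))-S(b(s,0))\big)/|t|$ is bounded together with all its $s$-derivatives. Hence $\cL^0$ maps $C^{j+1}(\T_i)$ to $C^j(\T_i)$, and the limit defining it is attained with error $O(a\|f\|_{C^1})$. Formula \eqref{L0} also defines $\cL^0$ on Sobolev spaces.

\begin{lem}\label{loss}
Let $0<d\le1$, $d_{\min}\ge d$ and $0\le\beta<\alpha\le3/8$. Then
\[
\|\cL f\|_\beta+\|\cT f\|_\beta\le\frac C{(\alpha-\beta)\sqrt d}\,\|f\|_\alpha .
\]
\end{lem}

\begin{proof}
The bracket in \eqref{L0} is a Fourier multiplier. Its symbol is bounded by
\[
C\log(2+|\xi|)\le C(\alpha-\beta)^{-1}(1+|\xi|)^{\alpha-\beta}.
\]
The last term of \eqref{L0} is a superposition of translations and of multiplications by uniformly Lipschitz functions, so it is bounded on $H^\beta$. So are the multiplications by $A^{\pm1}$, by $RBR^T$ and by $1_I$.

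It remains to treat the kernels $S(\gamma_i(s)-\gamma_j(s'))$ with $i\ne j$. By \eqref{chord} and Schur's test, they map $L^2(I_j)$ to $L^2(I_i)$ with norm at most $C\log(2/d)$, and to $H^1(I_i)$ with norm at most $C/d$. By interpolation their norm into $H^{3/8}$ is at most $Cd^{-3/8}\log(2/d)^{5/8}\le Cd^{-1/2}$.
\end{proof}

We apply the lemma $k$ times, losing $1/(8k)$ derivatives each time. For $\|v\|_{W^{1,\infty}(I)}\le1$ this gives
\begin{equation}\label{gevrey}
\lambda^{-k}\|\cT^kA^{-1}v\|_{1/4}\le C\mu_k,\qquad\mu_k:=(C_1k\eta)^k,\quad\mu_0:=1 .
\end{equation}
Set $m:=\lfloor1/(2eC_1\eta)\rfloor$. Then $\mu_{k+1}\le\mu_k/2$ for $k<m$. Therefore, for $1\le n\le m$,
\begin{equation}\label{tail}
\|f_n[v]\|_{1/4}\le C,\qquad\|f_m[v]-f_n[v]\|_{1/4}\le C\mu_n,\qquad\mu_m\le Ce^{-c/\eta}.
\end{equation}

\subsection{Pointwise estimates}

Let $g$ be smooth on $I$ and vanish near the endpoints. Define a force $F$ by
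\[
\int_{\R^3}F\cdot\phi=\int_I\int_{\R^2}\tilde\sigma(s,y)g(s)\cdot\phi(X(s,y))\,dy\,ds .
\]
It is a smooth function supported in $\cS$, and $|\nabla^2F|\le C\eps^{-4}\|g\|_{C^2}$. We regard functions of $(s,y)$ as functions of $x=X(s,y)\in\cS$.

\begin{lem}\label{inner}
If $d_{\min}\ge\lambda^{-1}$, then on $\cS$
\[
S*F=(\lambda A+\cL)g+\tilde Wg+\mathfrak r,\qquad|\mathfrak r|+\eps|\nabla\mathfrak r|\le C\eps^{1/5}\|g\|_{C^3}.
\]
\end{lem}

\begin{proof}
Fix $s\in I_i$, bounded $y\ne y'$, and $\phi\in C^1(\T_i)$. Put
\[
\zeta:=X(s,y)-X(s+t,y'),\qquad\zeta_0:=R(s)\big(\eps(y-y')-te_3\big),\qquad a:=\sqrt\eps .
\]
For $|t|\le a$ we have $|\zeta-\zeta_0|\le C(t^2+\eps|t|)\le Ca|\zeta_0|$. Hence
\[
|S(\zeta)\phi(s+t)-S(\zeta_0)\phi(s)|\le Ca\|\phi\|_{C^1}/|\zeta_0| .
\]
For $z>0$, the integrals over $[-a,a]$ of $(z^2+t^2)^{-1/2}$ and of $z^2(z^2+t^2)^{-3/2}$ are $2\log(2a/z)$ and $2$, up to $O(z^2/a^2)$. Taking $z=\eps|y-y'|$, we get
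\[
\int_{-a}^aS(\zeta_0)\,dt=(\lambda+\log(2a))A(s)+R(s)G(y-y')R(s)^T+O(\eps).
\]
For $|t|>a$ we have $|S(\zeta)-S(\gamma(s)-\gamma(s+t))|\le C\eps/t^2$. Altogether,
\[
\int_{\T_i}S(\zeta)\phi(s+t)\,dt=\big(\lambda A+RG(y-y')R^T\big)\phi(s)+\cL^0\phi(s)+O\Big(\sqrt\eps\,\big(\lambda+\big|\log|y-y'|\big|\big)\|\phi\|_{C^1}\Big).
\]
We take $\phi=\tilde\sigma(\cdot,y')g$, integrate in $y'$, and use \eqref{sigma}. In the contribution of the other filaments, replacing $X$ by $\gamma$ costs at most $C\eps\lambda^2\|g\|_\infty$. We obtain
\[
\|\mathfrak r\|_\infty\le C\sqrt\eps\,\lambda\|g\|_{C^1}.
\]

Next, \eqref{potential} gives $\eps^2|\nabla^2S*F|\le C\lambda\|g\|_{C^2}$. We also have $\eps^2|\nabla^2(\tilde Wg)|\le C\|g\|_{C^2}$ and
\begin{equation}\label{C2}
\|(\lambda A+\cL)g\|_{C^2(I)}\le C\lambda^3\|g\|_{C^3}.
\end{equation}
Thus $\eps^2\|\nabla^2\mathfrak r\|_\infty\le C\lambda\|g\|_{C^3}$. Each point of $\cS$ is the vertex of a cone in $\cS$ of fixed aperture and height $c\eps$. Taylor's formula in this cone gives, for $0<\theta\le1$,
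\[
\eps\|\nabla\mathfrak r\|_\infty\le C\theta^{-1}\|\mathfrak r\|_\infty+C\theta\eps^2\|\nabla^2\mathfrak r\|_\infty .
\]
We conclude by choosing $\theta=\eps^{1/4}$.
\end{proof}

\subsection{A local extension operator}

\begin{lem}\label{extension}
Let $\rho\in H^1(\cS_i;\R^3)$ satisfy $\int_{\cS_i}\chi(s)\dv\rho\,dx=0$ for all smooth $\chi$ on $I_i$. Then $\rho$ has an extension $\psi\in H^1(\R^3)$, supported within distance $C\eps$ of $\cC_i$, such that $\dv\psi=0$ outside $\cS_i$ and
\[
\|\nabla\psi\|_{L^2}\le C\big(\eps^{-1}\|\rho\|_{L^2(\cS_i)}+\|\nabla\rho\|_{L^2(\cS_i)}\big).
\]
\end{lem}

\begin{proof}
Extend $\Psi_i$ smoothly and fix a small $a>0$. Let $\mathcal Z:=\eps^{-1}I_i\times\D_1$. Let $\mathcal Z'$ be obtained from $\mathcal Z$ by replacing $\D_1$ with $\D_{1+a}$, and by adding a unit length at each end if there are ends. The map
\[
(z,y)\mapsto\eps^{-1}X_i(\eps z,\Psi_i(\eps z,y))
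\]
is a diffeomorphism on $\mathcal Z'$ which sends $\mathcal Z$ to $\eps^{-1}\cS_i$. Its first and second derivatives, and those of its inverse, are bounded uniformly in $\eps$. By scaling and a Piola transform, it suffices to work in $\mathcal Z'$ with the usual $H^1$ norm. The hypothesis becomes $\int_{\D_1}\dv\rho\,dy=0$ for almost every $z$.

Extend $\rho$ to $\tilde\rho\in H^1_0(\mathcal Z')$ by reflection and cut-off. The flux $\varphi(z):=\int\tilde\rho\cdot e_z\,dy$ belongs to $H^1$. Subtract $\varphi(z)b(y)e_z$ from $\tilde\rho$, where $b$ is a bump of integral one supported in the annulus $1<|y|<1+a$. The new field still extends $\rho$, and it has no flux through any slice. So its divergence has integral zero on almost every slice of $\mathcal Z'$, and hence on almost every slice of $\mathcal Z'\setminus\mathcal Z$.

Cut $\mathcal Z'\setminus\mathcal Z$ along slices into annular cylinders of length between $1$ and $2$ and, if there are ends, two cups of fixed shape. On a bounded Lipschitz domain, each $L^2$ function of mean zero is the divergence of an $H^1_0$ field of comparable norm \cite[Theorem III.3.1]{Gal}. The constant is uniform over our pieces. Subtracting these fields from $\tilde\rho$ gives $\psi$.
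\end{proof}

\subsection{Proof of Theorem \ref{static}}

The constant $c$ is chosen so that $n\le m$. Since $\cS_i$ contains a ball of radius $c\eps$, we have $|\nabla w|\le C/\eps$. We apply Lemma \ref{extension} on each filament. The supports are disjoint because $d\ge\lambda^{-1}$, and the first bound in \eqref{spinflow} follows.

\medskip\noindent\emph{Step 1: The density.}
Let $f:=f_m[v]$ and $\delta:=\eps^{1/20}$. Define $f^\delta$ by setting $f$ to zero within distance $2\delta$ of the endpoints and mollifying at scale $\delta$. By \eqref{tail} and the embedding $H^{1/4}\subset L^4$, we have $\|f^\delta\|_{1/4}\le C$ and $\|f-f^\delta\|_0\le C\delta^{1/4}$. Hence
\[
\|f-f^\delta\|_{1/8}\le C\delta^{1/8},\qquad\|f^\delta\|_{C^3}\le C\delta^{-7/2}=C\eps^{-7/40}.
\]
Put $g:=\lambda^{-1}f^\delta$. The sum \eqref{fn} telescopes, so that
\[
r:=v\circ\gamma-(\lambda A+\cL)g=\lambda^{-m}A\cT^mA^{-1}(v\circ\gamma)+(A+\lambda^{-1}\cL)(f-f^\delta).
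\]
By \eqref{gevrey} and Lemma \ref{loss},
\[
\|r\|_{L^2(I)}\le C\vartheta,\qquad\text{where }\vartheta:=\mu_m+\eps^{1/160}.
\]
By \eqref{C2} we also have $\eps\|r'\|_\infty\le C\vartheta$. Finally \eqref{tail} and \eqref{negl} give $\lambda\vartheta\le(Cn\eta)^n$.

\medskip\noindent\emph{Step 2: The error in the fluid.}
Let $F$ be associated with $g$, and let $e:=u[v]-S*F$. On $\cS$ set
\[
\rho:=e+\tilde Wg=(v-v\circ\gamma)+r-\mathfrak r .
\]
By Lemma \ref{inner} and Step 1,
\[
\eps^{-1}\|\rho\|_{L^2(\cS)}+\|\nabla\rho\|_{L^2(\cS)}\le C\vartheta .
\]
The field $\tilde Wg$ vanishes on $\partial\cS$. Indeed $W=0$ on the lateral boundary and $g=0$ near the ends.

With $J:=\tau\cdot\partial_sX$ we have $\nabla s=\tau/J$ and $dx=\eps^2J\,dy\,ds$. As $\dv e=0$, an integration by parts and \eqref{sigma} give
\[
\int_{\cS_i}\chi(s)\dv\rho\,dx=-\eps^2\int_{I_i}\chi'(s)\Big(\int_{\Omega(s)}e_3^TW\,dy\Big)R^Tg\,ds=0 .
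\]
Lemma \ref{extension} thus provides $\psi$, divergence-free in $\cF$ and equal to $e$ on $\partial\cF$, with $\|\nabla\psi\|_{L^2}\le C\vartheta$. Since $F$ is supported in $\cS$, the field $e$ solves the homogeneous Stokes system in $\cF$. Testing with $e-\psi$ yields
\begin{equation}\label{energyerror}
\|\nabla e\|_{L^2(\cF)}\le C\vartheta .
\end{equation}

\medskip\noindent\emph{Step 3: Proof of \eqref{force} and \eqref{flow}.}
Since $Du[w]=0$ in $\cS$,
\[
\cE(v,w)=2\int_{\R^3}D(S*F):Du[w]+2\int_\cF De:Du[w]=\int_Ig\cdot\langle w\rangle+O(\vartheta).
\]
Moreover $\|\lambda g-f_n[v]\|_0\le C(\delta^{1/4}+\mu_n)$. This proves \eqref{force}.

By \eqref{energyerror}, the field $e+1_\cS\tilde Wg$ has norm at most $C\vartheta$ in $\dot H^1(\R^3)\subset L^6$. Also $\|\tilde Wg\|_{L^2(\cS)}\le C\eps$. Hence $\|e\|_{L^2(K)}\le C_K\vartheta$. By homogeneity $\|S(\cdot-a)-S\|_{L^2(\R^3)}\le C|a|^{1/2}$, so that $\|S*F-U_\gamma[g]\|_{L^2}\le C\sqrt\eps$. Finally, $U_\gamma$ is bounded from $L^1(I)$ to $L^2(K)$. This proves \eqref{flow}.

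\medskip\noindent\emph{Step 4: The second bound in \eqref{spinflow}.}
Let $\varphi$ be supported in $K$ with $\|\varphi\|_{L^2}=1$, and let $\phi:=S*\varphi$. Then $\|\phi\|_\infty+\|\nabla\phi\|_{H^1}\le C_K$. The mollification $\phi_1$ of $\phi$ at scale $\lambda^{-1}$ satisfies
\[
\|\nabla(\phi-\phi_1)\|_{L^2}\le C_K\lambda^{-1},\qquad\|\phi_1\|_\infty\le C_K,\qquad\|\nabla\phi_1\|_\infty\le C_K\lambda^{1/2}.
\]
The field $\phi_1-u[\phi_1]$ vanishes on $\cS$, so it is orthogonal to $u[w]$ in $\dot H^1$. By \eqref{Erigid},
\[
\int u[w]\cdot\varphi=\int\nabla u[w]:\nabla\phi=\cE(\phi_1,w)+O(\lambda^{-1}).
\]
By \eqref{force} with $n=1$, we have $\lambda|\cE(\phi_1,w)|\le C_K(1+\eta\lambda^{1/2})\le C_K$. This completes the proof. \qed

\subsection{Proof of Proposition \ref{uniform}}\label{sec-unif}

The third inequality follows from \eqref{Erigid}. For the second, let $\phi:=1_\cS w$. By duality, Schur's test and \eqref{potential},
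\[
\int|\phi|^2=\int\phi\cdot u[w]\le\|\nabla u[w]\|_{L^2}\Big(\iint\frac{\phi(x)\cdot\phi(x')}{4\pi|x-x'|}\Big)^{1/2}\le C\big(\eps^2\lambda\,\cE(w,w)\big)^{1/2}\|\phi\|_{L^2}.
\]

For the first inequality, let $\|v\|_{W^{1,\infty}}=1$. It suffices to find a divergence-free field equal to $v$ on $\cS$ with Dirichlet integral $O(\lambda^{-1})$. Let $r:=\dist(\cdot,\cC)$ and
\[
\theta:=\min\big(1,\,2\lambda^{-1}\log_+(1/r)\big).
\]
Since $|\{r<t\}|\le Ct^2$ for $t\le1$, we have $\|\theta\|_{H^1}^2\le C/\lambda$. The function $g:=\dv(\theta v)$ is supported in $\{\sqrt\eps\le r\le1\}$, and $\|g\|_{L^2}^2\le C/\lambda$. We must remove this divergence without changing the field on $\cS$.

Let $x\notin\cC$, and let $\gamma_i(s_0)$ be a point of $\cC_i$ nearest to $x$, at distance $r_i$. By \eqref{chord}, the radial projection of $\cC_i$ onto the sphere of directions at $x$ has length
\[
\int_{I_i}\frac{|\tau(s)\wedge(\gamma_i(s)-x)|}{|\gamma_i(s)-x|^2}\,ds\le C\int_{I_i}\frac{r_i+|s-s_0|^2}{(r_i+|s-s_0|)^2}\,ds\le C .
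\]
So the projection of $\cC$ consists of $N$ curves of bounded length. Comparing areas, we see that it misses a cap of radius $3a$, where $a>0$ is independent of $x$ and of the position.

Fix a finite $a$-net $(p_j)$ of the sphere. We can partition $\supp g$ into measurable sets $E_j$ such that, for $x\in E_j$, the direction $p_j$ is at distance at least $2a$ from the projection of $\cC$. Let $\chi_j$ be smooth on the sphere, of integral one, and supported within distance $a$ of $p_j$. Put
\[
N_j(z):=\chi_j(z/|z|)\,z/|z|^3 .
\]
Then $\dv N_j$ is the Dirac mass at $0$. The distribution $\nabla N_j$ is homogeneous of degree $-3$ and smooth off the origin, so its Fourier transform is bounded. Hence
\[
\theta v-\sum_jN_j*(1_{E_j}g)
\]
is divergence-free, with Dirichlet integral $O(\lambda^{-1})$. If $x\in E_j$ and $x'\in\cS$, the direction of $x'-x$ is within $C\sqrt\eps$ of the projection of $\cC$, and so $N_j(x'-x)=0$. The field therefore equals $v$ on $\cS$. \qed

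\section{Asymptotics of the centerlines}\label{sec-dyn}

\subsection{Reformulation of Newton's laws}

We use a basis of rigid fields attached to the bodies. Let $(w_j)$ list the fields equal to $Q_ie_k$ or to $Q_ie_k\wedge(x-h_i)$ on one filament $\cS_i$, and to zero on the others. For a rod we omit $Q_ie_3\wedge(x-h_i)$ from the list, and we call $\varsigma_i^0$ this field divided by $\eps$. The traces $w_j\circ\gamma$ form a basis of the rigid functions. Set
\[
(v,w)_M:=\eps^{-2}\sum_i\varrho_i\int_{\cS_i}v\cdot w .
\]
The Gram matrix of $(w_j,\varsigma_i^0)$ does not depend on $q$. It has a positive definite limit as $\eps\to0$, because $w_j\circ X$ tends to a function of $s$ alone, whereas $\varsigma_i^0\circ X=R(e_3\wedge y)$.

Let $\varsigma_i$ be $\varsigma_i^0$ minus its $M$-orthogonal projection onto the span of the $w_j$. This projection has bounded constant coefficients. For a round rod, symmetry and the evenness of $\sigma$ give
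\begin{equation}\label{round}
\varsigma_i=\varsigma_i^0,\qquad\langle\varsigma_i\rangle=0 .
\end{equation}
We decompose the velocity of the filaments $M$-orthogonally as
\[
v=v_Y+v_Z,\qquad v_Y:=\sum_jY_jw_j,\qquad v_Z:=\sum_{i\text{ rod}}Z_i\varsigma_i .
\]
The norm $|v|_M$ is uniformly equivalent to $|Y|+|Z|$, and it controls $\|v\|_{L^\infty(\cS)}$. We have $Z_i=\eps\,\omega_i\cdot Q_ie_3$, so that $|Z(0)|\le C\eps$. Proposition \ref{uniform} gives
\begin{equation}\label{coercive}
\cE(v,v)\ge c\lambda^{-1}|v|_M^2,\qquad\cE(v_Z,v_Z)\ge c|Z|^2 .
\end{equation}

\begin{lem}\label{apriori}
On the whole interval $[0,\Tm)$ we have $|Y|+|Z|\le C$ and, for all rigid $w$,
\begin{equation}\label{compressed}
\eps^2(v_{Y'}+v_{Z'},w)_M+\cE(v-\ub,w)=O(\eps|w|_M).
\end{equation}
\end{lem}

\begin{proof}
As the basis moves with the bodies, we have $\partial_tv+v\cdot\nabla v=v_{Y'}+v_{Z'}+\omega_i\wedge v$ on $\cS_i$. The last integral in \eqref{newton} is $O(\eps^2|w|_M)$. Take $w=v$ in \eqref{newton}. By Proposition \ref{uniform} and \eqref{coercive},
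\[
\frac{\eps^2}2\frac d{dt}|v|_M^2\le-\frac12\cE(v,v)+\frac12\cE(\ub,\ub)+C\eps^2|v|_M\le-\frac c\lambda|v|_M^2+\frac C\lambda .
\]
So $|v|_M$ stays bounded. It follows that $|\omega_i|\le C/\eps$, which gives \eqref{compressed}.
\end{proof}

\subsection{The approximate velocities}

Write the solution of \eqref{Vn} as $V_n=\sum_jY_j^{[n]}(t,q)\,w_j\circ\gamma$, and let $\Phi_n:=f_n[V_n-\ub(t,\gamma)]$.

\begin{lem}\label{lip}
The functions $Y^{[1]}$ and $\Phi_1\in L^2(I)$ are bounded and globally Lipschitz in $(t,q)$. For each $d>0$ there is $c>0$ such that $Y^{[n]}$ and $\Phi_n$ are well defined, bounded and Lipschitz on $\{d_{\min}\ge d\}$, uniformly in $\eps$ and $n\le c\lambda$. On this set $|Y^{[n]}-Y^{[1]}|\le C/\lambda$.

If $n=1$, or if all rods are round, then $V_n$ and $\Phi_n$ depend only on $(t,\gamma)$. They are then Lipschitz with respect to $\gamma$ in the supremum norm.
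\end{lem}

\begin{proof}
The maps $(t,q)\mapsto\ub(t,\gamma)$, $w_j\circ\gamma$ and $A^{-1}$ are bounded and Lipschitz with values in $W^{1,\infty}(I)$, since $\ub\in W^{2,\infty}$. Equation \eqref{Vn} is a linear system for $Y^{[n]}$, with matrix $(\int f_n[w_l]\cdot w_j\circ\gamma)_{jl}$. For $n=1$ this matrix is constant and positive definite, which proves the first claim. By \eqref{tail}, the matrix and the right-hand side for general $n$ differ from those for $n=1$ by $O(1/\lambda)$.

The diagonal blocks of $\cT=\cT_q$ are conjugates by $Q_i$ of fixed operators. On $\{d_{\min}\ge d\}$, the other blocks have kernels which are Lipschitz in $q$ together with their $s$-derivatives. So Lemma \ref{loss} also gives
\[
\|(\cT_q-\cT_{q^*})f\|_\beta\le C_d(\alpha-\beta)^{-1}|q-q^*|\,\|f\|_\alpha .
\]
A telescoping sum then yields $\|(\cT_q^k-\cT_{q^*}^k)f\|_0\le k(C_dk)^k|q-q^*|\,\|f\|_{3/8}$. After multiplication by $\lambda^{-k}$, these bounds are summable over $k\le c\lambda$, uniformly in $\lambda$. This proves the second claim.

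Rotating a rod about its axis changes neither $\gamma$ nor, if the rod is round, $RBR^T$. Using such rotations, we can represent any $\gamma,\gamma^*$ by positions with $|q-q^*|\le C\|\gamma-\gamma^*\|_\infty$. The last claim follows.
\end{proof}

\subsection{Modulated energy}

Let $t_1<\Tm$. Let $d:[0,t_1]\to[\lambda^{-1},1]$ be nonincreasing, with $d_{\min}\ge d$ along the solution, and put $\eta(t):=1/(\lambda\sqrt{d(t)})$. We consider two cases.
\begin{enumerate}
\item[(A)] $n=1$. Here the constants do not depend on $d$.
\item[(B)] All rods are round, $d$ is a fixed constant, and $n\le c\lambda$. Here the constants may depend on $d$.
\end{enumerate}

\begin{prop}\label{modulated}
Let $\Xi(t):=Y(t)-Y^{[n]}(t,q_\eps(t))$. On $[0,t_1]$ we have $|Z|\le C/\lambda$ in case (A), and $|Z|\le(Cn\eta)^n$ in case (B). In both cases
\[
|\Xi(t)|\le C|\Xi(0)|e^{-ct/(\eps^2\lambda)}+(Cn\eta(t))^n .
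\]
\end{prop}

\begin{proof}
By \eqref{force} with $n=1$, for every bounded $Y^*$,
\begin{equation}\label{cross}
|\cE(v_{Y^*},v_Z)|+|\cE(\ub,v_Z)|\le C|Z|/\lambda .
\end{equation}
In case (B), \eqref{round} and \eqref{force} improve the right-hand side to $\lambda^{-1}(Cn\eta)^n|Z|$. Take $w=v_Z$ in \eqref{compressed} and use \eqref{coercive}. We obtain
\[
\frac{\eps^2}2\frac d{dt}|v_Z|_M^2+c|v_Z|_M^2\le b\,|v_Z|_M,
\]
with $b=C/\lambda$ in case (A), and $b=(Cn\eta)^n$ in case (B) by \eqref{negl}. Since $|Z(0)|\le C\eps$, the bounds on $Z$ follow.

By Lemmas \ref{apriori} and \ref{lip}, the time derivative of $Y^{[n]}(t,q_\eps(t))$ is $O(1/\eps)$. So \eqref{compressed} with $w=v_\Xi$ reads
\[
\frac{\eps^2}2\frac d{dt}|v_\Xi|_M^2+\cE(v_\Xi,v_\Xi)=-\cE(v_{Y^{[n]}}-\ub,v_\Xi)-\cE(v_Z,v_\Xi)+O(\eps|\Xi|).
\]
By \eqref{force}, \eqref{avbound} and the definition \eqref{Vn}, the first term on the right is at most $\lambda^{-1}(Cn\eta)^n|\Xi|$ in absolute value. By \eqref{cross}, the second is at most $C|Z||\Xi|/\lambda$. Multiplying by $\lambda$ and using \eqref{coercive} and \eqref{negl}, we arrive at
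\[
\frac{\eps^2\lambda}2\frac d{dt}|v_\Xi|_M^2+c|v_\Xi|_M^2\le(Cn\eta(t))^n|v_\Xi|_M .
\]
As $\eta$ is nondecreasing, Gronwall's lemma concludes the proof.
\end{proof}

Suppose that $\gamma^{[n]}$ exists on $[0,t_1]$ and, in case (B), that it also satisfies $d_{\min}\ge d$. Let $E(t):=\|\gamma_\eps(t)-\gamma^{[n]}(t)\|_\infty$. Since $\partial_t\gamma_\eps=V_n(t,\gamma_\eps)+O(|\Xi|+|Z|)$, Lemma \ref{lip} gives
\begin{equation}\label{speed}
\|\partial_t\gamma_\eps-\partial_t\gamma^{[n]}\|_\infty\le C(E+|\Xi|+|Z|).
\end{equation}
As $E(0)=0$, Proposition \ref{modulated} and Gronwall's lemma yield
\begin{equation}\label{gronwall}
E(t)\le Ce^{Ct}\Big(\eps^2\lambda+\int_0^t(Cn\eta(t'))^n\,dt'\Big).
\end{equation}

\subsection{Proof of the statements on the centerlines}

\begin{proof}[Proof of Theorem \ref{main}, except for the fluid estimate]
Let $d(t):=\frac12\min(1,\min_{[0,t]}\hat d)$. As long as $E\le d/2$ and $d\ge\lambda^{-1}$, we have $d_{\min}\ge d$ and case (A) applies. Then \eqref{gronwall} gives
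\[
E(t)\le b_\eps(t):=Ce^{Ct}\Big(\eps^2\lambda+\frac1\lambda\int_0^t\frac{dt'}{\sqrt{d(t')}}\Big).
\]
The function $b_\eps$ is increasing and $d$ is nonincreasing. Suppose that $t_1<\hat T$ satisfies
\begin{equation}\label{boot}
d(t_1)\ge\lambda^{-1},\qquad b_\eps(t_1)<d(t_1)/2 .
\end{equation}
By continuity, $E\le b_\eps$ on $[0,t_1]\cap[0,\Tm)$. On this interval the filaments stay at distance at least $\lambda^{-1}-C\eps>0$ from each other. Hence $\Tm>t_1$.

Any fixed $t_1=T<\hat T$ satisfies \eqref{boot} for small $\eps$. This gives \eqref{pos}. The bounds on the velocities and on the spin follow from \eqref{speed} and Proposition \ref{modulated}.

For (ii), recall that $\partial_t\gamma_\eps$ is bounded on $[0,\Tm)$ by Lemma \ref{apriori}, and that $\partial_t\hat\gamma$ is bounded. Under \eqref{boot} we therefore have
\[
E\le b_\eps(t_1)+C(\hat T-t_1)\quad\text{on }[0,\hat T]\cap[0,\Tm).
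\]
Letting $\eps\to0$ and then $t_1\to\hat T$ proves \eqref{upto}. If $\hat d(t)\ge c_0(\hat T-t)$, then $d(t)\ge c(\hat T-t)$. So $d^{-1/2}$ is integrable, and $b_\eps\le C/\lambda$ on $[0,\hat T)$. Thus \eqref{boot} holds for $t_1=\hat T-C'/\lambda$ with $C'$ large, and we may take $\delta_\eps=C/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}, except for the fluid estimate]
Let $d:=\frac12\min(1,\min_{[0,T]}\hat d)$. By Lemma \ref{lip} and Gronwall's lemma, $\gamma^{[n]}$ exists on $[0,T]$ and stays within $C/\lambda$ of $\hat\gamma$. The same is true of $\gamma_\eps$, by Theorem \ref{main}. So case (B) applies on $[0,T]$. Now \eqref{gronwall}, \eqref{speed} and \eqref{negl} give \eqref{posn} and the bound on the velocities in \eqref{veln}. If $c'\le\min(c,1/(eC))$ and $n=\lfloor c'\lambda\rfloor$, then $(Cn/\lambda)^n\le e^{-n}\le e\,\eps^{c'}$.

Let $\ub$ be smooth and $n$ fixed. The description of $\cT_q$ in the proof of Lemma \ref{lip} shows that $Y^{[n]}$ is a smooth function of $(t,q,\lambda^{-1})$ near $\lambda^{-1}=0$. So $\gamma^{[n]}$ is smooth in the parameter $\lambda^{-1}$. Its Taylor expansion and \eqref{posn} give \eqref{series}. The coefficients do not depend on $n$, by uniqueness of asymptotic expansions.

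Finally, $f_2[v]=A^{-1}v-\lambda^{-1}A^{-1}\cL A^{-1}v$. Inserting this in \eqref{Vn} gives
\[
V_2=V_1+\lambda^{-1}\PP_\gamma\cL\Phi_1+O(\lambda^{-2}),
\]
and \eqref{corrector} follows.
\end{proof}

\section{Asymptotics of the fluid}\label{sec-fluid}

It remains to prove the $L^p$ bounds in \eqref{vel} and \eqref{veln}. We first compare the flows created by one density on two sets of curves.

\begin{lem}\label{shift}
For $1\le p<2$ and any two positions,
\[
\|U_\gamma[f]-U_{\gamma^*}[f]\|_{L^p(K)}\le C_{K,p}\|\gamma-\gamma^*\|_\infty\|f\|_{L^2(I)}.
\]
\end{lem}

\begin{proof}
We have $|S(a)-S(b)|\le C|a-b|(|a|^{-2}+|b|^{-2})$. So it suffices to bound $\int|x-\gamma(s)|^{-2}|f(s)|\,ds$ in $L^p(K)$. For $\theta\in(0,1)$, the Cauchy--Schwarz inequality and \eqref{chord} bound this integral by
\[
C\dist(x,\cC)^{-\theta/2}\Big(\int_I|x-\gamma(s)|^{\theta-3}|f(s)|^2ds\Big)^{1/2}.
\]
The second factor has norm at most $C\|f\|_{L^2}$ in $L^2(K)$. The first belongs to $L^r(K)$ for $r<4/\theta$. We conclude by H\"older's inequality, taking $\theta$ small.
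\end{proof}

Now decompose $\up=u[v_{Y^{[n]}}-\ub]+u[v_\Xi+v_Z]$. We apply \eqref{flow} to the first term and \eqref{spinflow} to the second. This gives
\[
\|\lambda\up-U_{\gamma_\eps}[\Phi_n(t,\gamma_\eps)]\|_{L^2(K)}\le(Cn\eta)^n+C(|\Xi|+|Z|).
\]
By Lemmas \ref{lip} and \ref{shift},
\[
\|U_{\gamma_\eps}[\Phi_n(t,\gamma_\eps)]-U_{\gamma^{[n]}}[f^{[n]}]\|_{L^p(K)}\le CE(t).
\]
Together with Proposition \ref{modulated}, \eqref{pos} and \eqref{posn}, these two bounds complete the proofs of Theorems \ref{main} and \ref{orders}. \qed

\section{Optimality}\label{sec-opt}

We prove Theorem \ref{optimal}. The polynomial flows below are modified outside a large ball, by truncating a vector potential, so as to be compactly supported.

\subsection{The rate: proof of (a)}

By \eqref{series} and \eqref{corrector}, the bound \eqref{lower} holds as soon as $\PP\cL\hat f\ne0$ at $t=0$. By assumption $\hat f(0)\ne0$. Choose a constant vector $\mathbf e$ such that $a:=\hat f(0)\cdot\mathbf e$ is not identically zero. For $\theta\in\R$, let $\Omega(s)$ be the centered disc of radius $\exp(\theta a(s))$.

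By \eqref{scaling}, the corresponding operator is $\cL_\theta=\cL_{\theta=0}-\theta aA$. The limit dynamics does not depend on $\theta$. As constant functions are rigid, at $t=0$ we have
\[
\int_IA^{-1}(\PP\cL_\theta\hat f)\cdot\mathbf e=\int_IA^{-1}(\cL_{\theta=0}\hat f)\cdot\mathbf e-\theta\int_Ia^2 .
\]
This vanishes for only one value of $\theta$. Different values of $\theta$ give different $\gamma^{(1)}$. So no approximation which ignores the cross-sections can have error $o(\lambda^{-1})$ for all of them.

For the second claim, take as centerlines the unit circles around the $x_3$-axis in the planes $x_3=0$ and $x_3=1$. Let $\ub=(-x_1,-x_2,2x_3)$ near the first circle, and $\ub=0$ near the second. On the first circle $A^{-1}\ub=-4\pi e_r$, which has no net force or torque. So both limit curves are at rest, with $\hat f=4\pi e_r$ on the first and $\hat f=0$ on the second. At every point of the second circle,
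\[
e_3\cdot\cL\hat f=\frac12\int_0^{2\pi}\frac{\cos\varphi-1}{(3-2\cos\varphi)^{3/2}}\,d\varphi<0 .
\]
Since $A^{-1}e_3=4\pi e_3$ there, $\PP\cL\hat f\ne0$. Thus the interaction alone displaces the second torus by a distance of order $\lambda^{-1}$.

\subsection{The spin of a rod: proof of (b)}

Let $I=[-1,1]$, $\bar R=\Id$ and $P(s):=s^2-\frac13$. Let $\Omega(s)$ be the unit disc centered at $P(s)e_1$, and let $\ub=P(x_3)e_2$. The rod starts at rest from $(h,Q)=(0,\Id)$. As $P$ is orthogonal to the affine functions, the limit centerline is at rest. By Theorem \ref{main} and Proposition \ref{modulated}, $\gamma_\eps-\hat\gamma$ and $Y$ are $O(\lambda^{-1})$ on $[0,1]$.

In \eqref{sigma} we may take $\sigma(s,y)=\sigma_0(y-P(s)e_1)$ with $\sigma_0$ even. Then $\langle\varsigma^0\rangle=P(s)Qe_2$. The function $\langle\varsigma-\varsigma^0\rangle$ is affine in $s$ up to $O(\eps)$. Also $f_1[v_Y-\ub]=-4\pi Pe_2+O(\lambda^{-1})$. So \eqref{compressed} with $w=\varsigma$, together with \eqref{force}, gives
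\[
\eps^2|\varsigma|_M^2Z'+\cE(\varsigma,\varsigma)Z=\lambda^{-1}\Big(4\pi\|P\|_{L^2}^2\;e_2\cdot Qe_2+O(\lambda^{-1})\Big).
\]
Here $|\varsigma|_M$ is of order one, and $0\le\cE(\varsigma,\varsigma)\le C$ by \eqref{spinflow}. As long as $e_2\cdot Qe_2\ge\frac12$, we deduce that $Z\ge c/\lambda$ for $t\ge\eps^2$. The spin $Z/\eps$ is $O(1/(\eps\lambda))$ throughout, so this condition does hold at $t=\eps^2$. While it holds,
\[
(e_2\cdot Qe_1)'=\eps^{-1}Z\,e_2\cdot Qe_2+O(1)\ge\frac c{\eps\lambda}\qquad(t\ge\eps^2).
\]
This cannot last longer than $C\eps\lambda$. Hence $e_2\cdot Qe_2$ falls from $1$ to $\frac12$ within a time $C\eps\lambda$, and no subsequence of $Q_\eps$ is equicontinuous.

\subsection{Degenerate collisions: proof of (c)}

We may assume $\delta_\eps>0$. Choose a smooth even function $\phi$, strictly increasing on $[0,1]$, with $\phi(0)=0$ and $\phi(1)<1$. We take it so flat at $0$ that $\phi(\sqrt{\delta_\eps})<\eps$ for small $\eps$.

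All cross-sections are $\D_1$. The first centerline is the unit circle around the $x_3$-axis in the plane $x_3=0$. The second is a closed oval in $\{x_2=0,\ |x_1|\le1\}$, symmetric in $x_1$ and in $x_3$. Its part in $|x_3|\le1$ consists of the two arcs $x_1=\pm(1-\phi(x_3))$. Initially the oval is translated by $-e_3/2$, so that both arcs pass inside the circle.

Let $\ub=(1-x_1^2-x_2^2)e_3$. This flow vanishes on the circle, which is therefore at rest in the limit. By symmetry the limit oval translates with a constant velocity $\kappa e_3$, where $\kappa>0$ is a weighted mean of $1-x_1^2$. Thus $\hat T=1/(2\kappa)$.

Suppose that \eqref{upto} holds, with $\eps$ small. On $[0,\hat T-2\delta_\eps]$, each of the two moving arcs crosses the plane of the moving circle at a single point, which depends continuously on time. These two points start inside the circle and cannot enter the first filament. So they remain in the concentric disc of radius $1-\eps$.

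At time $\hat T-2\delta_\eps$, they correspond to points of the reference oval with $|x_3|\le C\delta_\eps$. Their distance is therefore at least $2-2\phi(C\delta_\eps)$. It follows that $\phi(C\delta_\eps)\ge\eps$, which contradicts the choice of $\phi$.

\subsection{After the collision: proof of (d)}

Keep the same first circle. Let the second centerline be the unit circle in the plane $x_2=0$ centered at $3e_1$, and let $\ub=-x_3^2e_1$. In the limit the first circle is at rest. By symmetry the second translates with a constant velocity $-\kappa e_1$, where $\kappa>0$. So $\hat T=1/\kappa$, and for $\hat T<t<3\hat T$ the limit circles are disjoint and linked.

The curves $\gamma_\eps$ are initially unlinked and stay disjoint on $[0,\Tm)$. Their linking number therefore remains zero. If we had $t<\Tm$ and $\|\gamma_\eps(t)-\hat\gamma(t)\|_\infty<\hat d(t)/2$, the linear homotopy from $\gamma_\eps(t)$ to $\hat\gamma(t)$ would keep the two curves disjoint. It would then preserve the linking number, a contradiction. \qed

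\end{document}
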